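# ELEMENTARY PROOFS OF TWO THEOREMS ON COMPLETE INTERSECTIONS

Claude

*Autonomous unpublished manuscript*

## 1. The results.

This note gives short proofs of the two main results of Forstnerič's paper [For1]. One is the existence of a complex threefold in $\mathbf C^5$ which is a complete intersection only in the smooth sense (theorem 1.1 there). The other is the theorem on removal of intersections (theorem 1.3 there). We prove the first by writing down the equations. We deduce the second from linear Stein theory and the inverse mapping theorem, without assuming any form of the Oka principle.

A closed submanifold $Y\subset X$ of real codimension $k$ is a *differentiable complete intersection* if it is the zero set of a smooth map $X\to\mathbf R^k$ of rank $k$ along $Y$. *Holomorphic complete intersections* of complex codimension $k$ are defined in the same way by holomorphic maps $X\to\mathbf C^k$.

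Let $z\cdot w$ and $z\times w$ be the complex bilinear dot and cross products on $\mathbf C^3$, and write $z=x+iy$ with $x,y\in\mathbf R^3$. Put $E=\mathbf C^2\times\{0\}\subset\mathbf C^3$ and
$$q(z)=z\cdot z-1,\qquad P_zw=-\tfrac12\big(z\times(z\times w)+i\,z\times w\big).$$

**1.1 Theorem.** *The set*
$$Y=\{(z,w)\in\mathbf C^3\times E:\ q(z)=0,\ P_zw=0\}$$
*is a closed complex submanifold of dimension three in $\mathbf C^3\times E=\mathbf C^5$. It is a differentiable complete intersection, defined by the real polynomial map*
$$F(z,w)=\big(x\times\operatorname{Re}P_zw+(\operatorname{Re}q)\,x,\ \ \operatorname{Re}q+\operatorname{Im}q\big)\in\mathbf R^3\times\mathbf R.\tag{1}$$
*It is not a holomorphic complete intersection.*

The example in [For1] is not explicit. It depends on Stein neighborhoods of real surfaces in $\mathbf C^2$, the Eliashberg–Gromov–Schürmann embedding theorem, and a criterion (theorem 1.2 there) based on a theorem of Bochnak and Kucharz. We need none of these. We keep only the underlying idea, that $TS^2$ is stably trivial over $\mathbf R$ but not over $\mathbf C$ [For1, proposition 2.4]. Our one topological tool is the hairy ball theorem. The homotopy types obtained in [For1] are recovered in proposition 3.1.

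A subvariety of $\mathbf C^d$ is called *tame* if some automorphism of $\mathbf C^d$ carries it into $\{(z',z_d):|z_d|\le1+|z'|\}$.

**1.2 Theorem.** (Removal of intersections.) *Let $\Sigma\subsetneq\mathbf C^d$ be a closed complex subvariety and $s=d-\dim\Sigma$. Assume that*

*(a) $\Sigma$ is tame and $s\ge2$, or*

*(b) $\Omega=\mathbf C^d\setminus\Sigma$ is homogeneous under a holomorphic action of a complex Lie group.*

*Let $f$ be a holomorphic map from a Stein manifold $X$ to $\mathbf C^d$, and let $Y$ be a union of connected components of $f^{-1}(\Sigma)$. Suppose that some continuous $\tilde f:X\to\mathbf C^d$ agrees with $f$ near $Y$ and has $\tilde f^{-1}(\Sigma)=Y$. Then, given $r\in\mathbf N$, some holomorphic $g:X\to\mathbf C^d$ agrees with $f$ to order $r$ along $Y$ and has $g^{-1}(\Sigma)=Y$.*

*The hypothesis on $\tilde f$ holds automatically when $\dim X<2s$, and also when $X$ is contractible and $\dim Y\le2s-2$.*

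The case $\Sigma=\{0\}$ goes back to Forster and Ramspott [FRa]. The proof in [For1] invokes the Oka–Grauert–Gromov principle for submersions ([Gro], [FP2]), and the more general theorem 6.3 of [For2] rests on the same machinery. The simplest proofs of the Oka principle known to us are of two kinds. One attaches convex bumps and crosses the critical points of a plurisubharmonic Morse function ([HL], [For3]). The other glues complexes of local sections joined by multiparameter homotopies ([FP2], [St1]), with a splitting lemma for coherent sheaves to handle interpolation [St2].

Our argument needs neither scheme. We approximate the continuous solution by a map
$$G(x,\varphi_1(x),\dots,\varphi_m(x)),\qquad\varphi_j=\max(\operatorname{Re}h_j-1,0),$$
where $G$ and the $h_j$ are holomorphic. The graph of the $\varphi_j$ is holomorphically convex, and this allows us to eliminate them one at a time. Eliminating $\varphi_j$ adds a multiple of $h_j$, so interpolation is obtained simply by letting $h_j$ vanish along $Y$.

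Several ingredients are classical. Cutting into slabs goes back to Cartan and Grauert (see [Car]), and passing to a graph goes back to Oka [Oka]. Real parameters are treated as complex variables in [For4]. Lemma 4.1 is a simple case of Gromov's approximation and gluing ([Gro], [FP1]), which we prove in full. The choice of the ideal sheaf and the closing obstruction argument follow [For1]. What appears to be new is formula (1) and the elimination scheme of section 4.

Section 2 lists the tools. Theorem 1.1 is proved in section 3, which is independent of the rest, and theorem 1.2 is proved in section 4.

## 2. Preliminaries.

We use Cartan's theorems A and B, the Oka–Weil theorem, and the fact that the sections of a coherent ideal sheaf are closed under locally uniform limits [Hör]. A compact holomorphically convex set $K$ in a Stein manifold $X$ has a basis of smoothly bounded strongly pseudoconvex neighborhoods with holomorphically convex closures. The sets $K\cap\{\operatorname{Re}h\le c\}$ for $h\in\mathcal O(X)$, and $K\times D$ for compact convex $D\subset\mathbf C^m$, are again holomorphically convex. We also need two standard theorems.

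**2.1 Theorem.** [Ker] *On a relatively compact, smoothly bounded, strongly pseudoconvex open set in a Stein manifold, each bounded smooth $\bar\partial$-closed $(0,1)$-form is $\bar\partial$ of a bounded smooth function.*

**2.2 Theorem.** [Grv] *The surjective bounded operators between two Banach spaces form an open set. A $C^1$ map of Banach spaces whose derivative at $p$ is surjective sends each neighborhood of $p$ onto a neighborhood of the image of $p$.*

For $h\in\mathcal O(X)$ we write $\varphi_h=\max(\operatorname{Re}h-1,0)$.

**2.3 Lemma.** *Let $h_1,\dots,h_m\in\mathcal O(X)$. The graph of $(\varphi_{h_1},\dots,\varphi_{h_m})$ over a compact holomorphically convex set $K$ is holomorphically convex in $X\times\mathbf C^m$.*

*Proof.* By induction it suffices to treat $m=1$. For large $T$ the graph of $\varphi_h$ equals
$$\{(x,t)\in K\times[0,T]:\ \operatorname{Re}(h-1-t)\le0,\ \ \operatorname{Re}\big(t(t+1-h)\big)\le0\}.\qquad\spadesuit$$

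Conditions (a) and (b) enter only through the following known fact ([Gro], [FP2]).

**2.4 Lemma.** *Under (a) or (b), the $\mathbf C$-complete holomorphic vector fields on $\Omega$ span the tangent space at each point $p\in\Omega$.*

*Proof.* In case (b) take the fields generated by the action.

In case (a) we may assume $|z_d|\le1+|z'|$ on $\Sigma$. For $v=(v',1)$ with $|v'|<1/2$, the projection $\pi_v(z)=z'-z_dv'$ is proper on $\Sigma$. Hence $\pi_v(\Sigma)$ is a closed subvariety of $\mathbf C^{d-1}$. Since $\dim\Sigma\le d-2$, almost every line through $p$ misses $\Sigma$, so $\pi_v(p)\notin\pi_v(\Sigma)$ for $d$ linearly independent such vectors $v$. For each of them choose an entire function $e$ vanishing on $\pi_v(\Sigma)$ with $e(\pi_v(p))=1$. The flow $z\mapsto z+t\,e(\pi_v(z))v$ fixes $\Sigma$ pointwise and has velocity $v$ at $p$. ♠

## 3. Proof of theorem 1.1.

Let $Q=\{q=0\}$ and fix $z\in Q$, so that $|x|^2=1+|y|^2$. The operator $Jv=z\times v$ has trace zero, kills $z$, and satisfies $J^2v=(z\cdot v)z-v$. Its eigenvalues are therefore $0,i,-i$. Thus $P_z=-\frac12(J^2+iJ)$ is the projection onto the line $\ell_z=\{v:z\times v=iv\}$, with kernel $\mathbf Cz\oplus\ell_{-z}$. Since $z\times v$ is orthogonal to both factors, we have $v\cdot z=v\cdot v=0$ for $v\in\ell_{\pm z}$. This has two consequences.

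(i) *$P_z$ maps $E$ onto $\ell_z$.* Otherwise $E=\mathbf Cz\oplus\ell_{-z}$. A nonzero vector of $\ell_{-z}$ would then lie in $E=\mathbf C^2\times\{0\}$ and be orthogonal to $E$, which is impossible.

(ii) *The map $v\mapsto x\times\operatorname{Re}v$ is a real isomorphism of $\ell_z$ onto the plane $x^\perp\subset\mathbf R^3$.* Indeed, $v=a+ib\in\ell_z$ satisfies $|a|=|b|$ and $a\cdot x=b\cdot y$. If $x\times a=0$, then $|a||x|=|b\cdot y|\le|a||y|$. As $|x|>|y|$, this gives $v=0$.

By (i), $Y$ is a holomorphic line subbundle of $Q\times E\to Q$. Hence it is a closed complex submanifold of $\mathbf C^5$ of dimension three.

*The map $F$ defines $Y$.* Clearly $F=0$ on $Y$. Conversely, let $F(z,w)=0$. Then $x\ne0$, because for $x=0$ the last component of $F$ is $-1-|y|^2$. The two summands of the first component are orthogonal, so both vanish. Therefore $\operatorname{Re}q=0$, then $\operatorname{Im}q=0$, and finally $P_zw=0$ by (ii).

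Write $F=(F_1,F_2)\in\mathbf R^3\times\mathbf R$ and fix a point of $Y$. By (i) and (ii), the derivative of $F$ in $w$ has image $x^\perp\times\{0\}$. Differentiating the identity $x\cdot F_1=|x|^2\operatorname{Re}q$ at this point gives
$$(x\cdot dF_1,\ dF_2)=(|x|^2\,d\operatorname{Re}q,\ \ d\operatorname{Re}q+d\operatorname{Im}q).$$
This maps onto $\mathbf R^2$ because $dq\ne0$. So $dF$ has rank four.

*No holomorphic map defines $Y$.* Suppose that $(f_1,f_2)$ does. For $x\in S^2=Q\cap\mathbf R^3$, the common kernel of $df_1$ and $df_2$ at $(x,0)$ is the tangent space $T_xQ\times(E\cap\ker P_x)$ of $Y$. Since $x\notin T_xQ$, the linear form
$$\lambda_x(w)=(df_1\wedge df_2)_{(x,0)}\big((x,0),(0,w)\big),\qquad w\in E,$$
has the same kernel as $P_x|_E$. Hence $P_x|_E=\lambda_x(\cdot)\,v(x)$ for a unique nonzero vector $v(x)\in\ell_x$, which depends continuously on $x$. By (ii), $x\times\operatorname{Re}v(x)$ is a tangent vector field on $S^2$ without zeros. This is a contradiction. ♠

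The same formula gives the refinement stated after theorem 1.1 in [For1], now in every genus.

**3.1 Proposition.** *For each closed orientable surface $M$ there is a closed complex threefold $Y\subset\mathbf C^5$, homotopy equivalent to $M$, which is a differentiable but not a holomorphic complete intersection. Its tangent bundle is trivial over $\mathbf R$ but not over $\mathbf C$.*

*Proof.* The map $\gamma(z)=\ell_z$ makes $Q$ an affine line bundle over the conic $\{[v]:v\cdot v=0\}\cong\mathbf P^1$, with fibers $\{z:z\times v=iv\}$. Let $\xi_0,\xi_1$ be homogeneous coordinates on $\mathbf P^1$, and let $M$ have genus $k-1$. Realize $M$ as the curve $\eta^2=\xi_0^{2k}-\xi_1^{2k}$ in the total space of $\mathcal O(k)$. The map
$$Q\times E\to\mathcal O(k),\qquad(z,w)\mapsto(w_1\xi_0^k+w_2\xi_1^k)(\gamma(z)),$$
is a composition of two affine line bundles. So the preimage $Y$ of $M$ is homotopy equivalent to $M$, and it is the transverse zero set of a section $\sigma$ of $\gamma^*\mathcal O(2k)$ over $Q\times E$.

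The determinant of the normal bundle of $Y$ in $\mathbf C^5$ is the pull-back of $\mathcal O(2k)$, which has degree $4k$ on $M$. Hence neither the normal bundle nor $TY$ is trivial over $\mathbf C$. In particular, $Y$ is not a holomorphic complete intersection.

As a real bundle, $\mathcal O(2k)\cong\nu^*TS^2$ for a smooth map $\nu:\mathbf P^1\to S^2$ of degree $k$. With $n=\nu\circ\gamma$ we can thus write $\sigma=n\times v$, where $v:Q\times E\to\mathbf R^3$ is smooth. Extend $v$ smoothly to $\mathbf C^5$. The set $\{x\ne0\}$ retracts smoothly onto $Q$: project $y$ to $x^\perp$, then rescale $x$. Using this retraction and a cut-off, extend $n$ to a smooth map $\mathbf C^3\to\mathbf R^3$ without zeros on the closed set $\{\operatorname{Re}q+\operatorname{Im}q=0\}\subset\{x\neq0\}$.

The argument given for (1), with the transversality of $\sigma$ in place of (i) and (ii), shows that
$$\big(n\times v+(\operatorname{Re}q)\,n,\ \operatorname{Re}q+\operatorname{Im}q\big)$$
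defines $Y$ as a differentiable complete intersection. So $TY$ is stably trivial over $\mathbf R$. It has rank six and its base has the homotopy type of a surface, so it is trivial. ♠

## 4. Removal of intersections.

We may assume $\Sigma\ne\emptyset$. Put $\delta(z)=\operatorname{dist}(z,\Sigma)$; this function is 1-Lipschitz. In the first two lemmas $X$ is any Stein manifold, $K\subset X$ is compact and holomorphically convex, and $h\in\mathcal O(X)$.

**4.1 Lemma.** *Let $c>0$, $A=K\cap\{\operatorname{Re}h\le c\}$ and $B=K\cap\{\operatorname{Re}h\ge c\}$. Let $a,b\in\mathcal O(X)^d$. Assume that $b(B)\subset\Omega$, and that the segment $[a(x),b(x)]$ lies in $\Omega$ for each $x\in C=A\cap B$. Then there is $\alpha\in\mathcal O(X)^d$, arbitrarily small on $A$, with $(a+h\alpha)(B)\subset\Omega$.*

*Proof.* For a finite list of complete fields on $\Omega$ with flows $\theta^1,\dots,\theta^N$, put
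$$\sigma_\zeta=\theta^1_{\zeta_1}\circ\dots\circ\theta^N_{\zeta_N}\in\operatorname{Aut}\Omega,\qquad\zeta\in\mathbf C^N.$$
Call two holomorphic maps $p,p'$ from neighborhoods of $C$ to $\Omega$ equivalent if $p'(x)=\sigma_{\zeta(x)}(p(x))$ near $C$, for some list and some holomorphic $\zeta$. Lists can be concatenated and reversed, so this is an equivalence relation.

Let $p_t=b+t(a-b)$ and fix $t\in[0,1]$. By lemma 2.4, some list spans $\mathbf C^d$ at all points of $p_t(C)$. By theorem B, the $d\times N$ matrix of these fields at $p_t(x)$ has a holomorphic right inverse $M(x)$ near $C$. The map $w\mapsto\sigma_{M(x)w}(p_t(x))$ has the identity as its derivative at $0\in\mathbf C^d$. The inverse function theorem, with $x$ as a parameter, shows that $p_{t'}$ is equivalent to $p_t$ for all $t'$ near $t$. Since $[0,1]$ is connected, we get
$$a=\sigma_\zeta(b)$$
near a compact holomorphically convex neighborhood $C'$ of $C$, for some list and some holomorphic $\zeta$.

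Choose a smoothly bounded strongly pseudoconvex neighborhood $W\Subset X$ of $K$ and a number $\eta\in(0,c)$, both so small that
$$U=W\cap\{\operatorname{Re}h<c+\eta\},\qquad V=W\cap\{\operatorname{Re}h>c-\eta\}$$
satisfy $U\cap V\subset C'$ and $b(\overline V)\subset\Omega$. Write $H(\cdot)$ for the Banach space of bounded holomorphic functions. Consider
$$T(\alpha,\beta,\zeta')=\big(a+h\alpha-\sigma_{\zeta'}(b+\beta),\ \zeta'\big).$$
This is a $C^1$ map from a neighborhood of $(0,0,\zeta)$ in $H(U)^d\times H(V)^d\times H(U\cap V)^N$ to $H(U\cap V)^{d+N}$, and $T(0,0,\zeta)=(0,\zeta)$. We claim that its derivative at that point is onto. Writing $D_{\zeta'}(x)$ for the Jacobian matrix of $\sigma_{\zeta'(x)}$ at $b(x)$, we must show that $(\alpha,\beta)\mapsto h\alpha-D_\zeta\beta$ is onto.

Let $\chi$ be a smooth function of $\operatorname{Re}h$ which is $0$ below $c-\eta/2$ and $1$ above $c+\eta/2$. Given $\gamma\in H(U\cap V)^d$, extend $\gamma\bar\partial\chi$ by zero to $W$. Theorem 2.1 gives a bounded $v$ with $\bar\partial v=\gamma\bar\partial\chi$, and then
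$$\gamma=(\chi\gamma-v)-\big((\chi-1)\gamma-v\big)\in H(U)^d-H(V)^d.$$
Applying this to $\gamma/h$ shows that $(\alpha,\beta)\mapsto h\alpha-\beta$ is onto.

By Oka–Weil we can take $\zeta'\in\mathcal O(X)^N$ as close to $\zeta$ on $C'$ as we wish. Then $D_\zeta D_{\zeta'}^{-1}$ is close to the identity on $U\cap V$, so $(\alpha,\beta)\mapsto h\alpha-D_\zeta D_{\zeta'}^{-1}\beta$ is still onto. Since $D_{\zeta'}^{-1}$ is bounded and holomorphic on all of $V$, the claim follows.

By theorem 2.2, taking $\zeta'\in\mathcal O(X)^N$ close enough to $\zeta$ on $C'$, we find arbitrarily small $\alpha,\beta$ with
$$a+h\alpha=\sigma_{\zeta'}(b+\beta)\quad\text{on }U\cap V.$$
The right side is a holomorphic map $V\to\Omega$, and $h$ has no zeros in $V$. So $\alpha$ extends holomorphically to $W=U\cup V$, and $(a+h\alpha)(B)\subset\Omega$. Finally, approximate $\alpha$ on $K$ by a global holomorphic map. ♠

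The next lemma eliminates one real variable.

**4.2 Lemma.** *Let $A=K\cap\{\operatorname{Re}h\le1\}$ and $B=K\cap\{\operatorname{Re}h\ge1\}$. Let $G\in\mathcal O(X\times\mathbf C)^d$, and assume that $u(x)=G(x,\varphi_h(x))$ maps $B$ into $\Omega$. Then there is $\alpha\in\mathcal O(X)^d$, arbitrarily small on $A$, such that $G(\cdot,0)+h\alpha$ maps $B$ into $\Omega$.*

*Proof.* Take $\rho>0$ with $\delta(u)\ge\rho$ on $B$. Choose $0=t_0<\dots<t_n$, with $t_n>\varphi_h$ on $K$, such that
$$|G(\cdot,t_j)-u|<\rho\quad\text{on }S_j=K\cap\{t_j\le\varphi_h\le t_{j+1}\}.$$
The sets $K_j=K\cap\{\varphi_h\ge t_j\}$ are holomorphically convex. For $j=n-1,\dots,0$ we construct $b_j=G(\cdot,t_j)+h\alpha_j$ with
$$|b_j-u|<\rho\ \text{ on }S_j,\qquad b_j(K_j\cap B)\subset\Omega.$$

Start with $\alpha_{n-1}=0$. Given $b_{j+1}$, apply lemma 4.1 to $K_j$ with $c=1+t_{j+1}$, $a=G(\cdot,t_j)$ and $b=b_{j+1}$. The two pieces are $S_j$ and $K_{j+1}\subset B$. At a common point $x$, both $a(x)$ and $b(x)$ lie in the open ball of radius $\rho$ about $u(x)$, and this ball is contained in $\Omega$.

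We obtain $\alpha_j$, arbitrarily small on $S_j$, with $b_j(K_{j+1})\subset\Omega$. If it is small enough, then $|b_j-u|<\rho$ on $S_j$, and so $b_j(S_j\cap B)\subset\Omega$ as well. Since $A\subset S_0$, we may take $\alpha=\alpha_0$. ♠

Now let $X,f,Y$ and $r\ge1$ be as in theorem 1.2. Let $\mathcal S$ be the coherent ideal sheaf which equals $\mathcal O_X$ off $Y$ and is generated along $Y$ by the pull-back under $f$ of the ideal of $\Sigma$. Put
$$I=\Gamma(X,\mathcal S^{r+1}),\qquad\mathcal F=\{g\in\mathcal O(X)^d:\text{ the components of }g-f\text{ lie in }I\}.$$
We seek $g\in\mathcal F$ with $g(X\setminus Y)\subset\Omega$.

By theorem A, the common zero set of $I$ is $Y$. A holomorphic function vanishing on $\Sigma$ is locally $O(\delta)$, so each $h\in I$ is $O(\delta(f)^2)$ near each point of $Y$.

Call a continuous map $u:L\to\mathbf C^d$, where $L\subset X$, *admissible* if $u(L\setminus Y)\subset\Omega$ and $u-f=o(\delta(f))$ along $Y$. The latter means that, for every $\varepsilon>0$, we have $|u-f|\le\varepsilon\delta(f)$ near $L\cap Y$ in $L$. For example, $\tilde f$ is admissible. An admissible $u$ satisfies $\delta(u)\ge\delta(f)/2$ near $L\cap Y$. Consequently, if $L$ is compact,
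$$|h|\le C_{h,u}\,\delta(u)\quad\text{on }L,\text{ for each }h\in I.\tag{2}$$

In the next two lemmas, $K\subset L$ are compact holomorphically convex sets, $u$ is admissible on $L$, and $g\in\mathcal F$ equals $u$ on $K$.

**4.3 Lemma.** *There are $h_1,\dots,h_m\in I$ with $|h_j|<1$ on $K$, and polynomial maps $R_j:\mathbf C^m\to\mathbf C^d$ with $R_j(0)=0$, such that*
$$G(x,t)=g(x)+\sum_jh_j(x)R_j(t),\qquad\varphi=(\varphi_{h_1},\dots,\varphi_{h_m})$$
*satisfy*
$$|G(x,\varphi(x))-u(x)|\le\tfrac12\delta(u(x)),\qquad x\in L.\tag{3}$$

*Proof.* Put $Z=L\setminus(K\cup Y)$ and $I_K=\{h\in I:|h|<1\text{ on }K\}$. Given $p\in Z$ and $p'\ne p$, some $h\in I$ has $h(p)=2$ and $h(p')=0$. Multiplying it by a high power of a holomorphic function which is $1$ at $p$ and has modulus less than $1$ on $K$, we may assume $h\in I_K$. Thus the real functions $\varphi_h|_Z$, $h\in I_K$, separate points and have no common zero. They also have compact support in $Z$. By the Stone–Weierstrass theorem, the polynomials in them without constant term are dense in $C_0(Z)$.

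The inequality $|g-u|\le\delta(u)/4$ holds in $L$ near $K\cup Y$. Hence there is a continuous $\chi:Z\to[0,1]$ with compact support such that, after extension by zero,
$$|g+\chi(u-g)-u|\le\delta(u)/4\quad\text{on }L.$$
Choose $h_1,\dots,h_k\in I_K$ without common zeros on $\operatorname{supp}\chi$. Then
$$\chi(u-g)=\sum_{j\le k}h_jv_j,\qquad v_j=\frac{\chi\,\bar h_j\,(u-g)}{\sum_{i\le k}|h_i|^2}\in C_0(Z)^d.$$
Approximate each $v_j$ by a polynomial $R_j(\varphi)$ as above. Append to the list the further functions $h$ which occur in these polynomials, with $R_j=0$ for $j>k$. By (2), the resulting error can be made at most $\delta(u)/4$. ♠

**4.4 Lemma.** *For every $\varepsilon>0$ there is $g'\in\mathcal F$ with $g'(L\setminus Y)\subset\Omega$ and $|g'-g|\le\varepsilon\delta(g)$ on $K$.*

*Proof.* Fix $\eta\in(0,1)$. Start with $G_m=G$ from lemma 4.3. For $j=m,\dots,1$ we set the last variable equal to zero and correct:
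$$G_{j-1}=G_j(\cdot,0)+h_j\alpha_j,\qquad\alpha_j\in\mathcal O(X\times\mathbf C^{j-1})^d.$$
We choose the $\alpha_j$ so that each map
$$u_j(x)=G_j(x,\varphi_{h_1}(x),\dots,\varphi_{h_j}(x))$$
is admissible on $L$. The map $u_m$ is admissible by (3), since it equals $g$ near $Y$.

Suppose that $u_j$ is admissible. The set $\{\operatorname{Re}h_j\ge1\}$ misses $Y$. By lemma 2.3 we may therefore apply lemma 4.2 to $G_j$ and $h_j$ on the manifold $X\times\mathbf C^{j-1}$, the compact set being the graph of $(\varphi_{h_1},\dots,\varphi_{h_{j-1}})$ over $L$. This gives $\alpha_j$ such that $u_{j-1}$ maps $L\cap\{\operatorname{Re}h_j\ge1\}$ into $\Omega$. By (2) we can also arrange that
$$|u_{j-1}-u_j|=|h_j\alpha_j|\le\eta\,\delta(u_j)\quad\text{on }L\cap\{\operatorname{Re}h_j\le1\},\tag{4}$$
where $\alpha_j$ is evaluated on the graph. Hence $u_{j-1}(L\setminus Y)\subset\Omega$. As $h_j=o(\delta(f))$ along $Y$, the map $u_{j-1}$ is admissible.

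Put $g'=G_0=g+\sum_jh_j\alpha_j(\cdot,0)\in\mathcal F$; it equals $u_0$ on $L$. On $K$ we have $u_m=g$, and (4) holds there for every $j$. So $|g'-g|\le((1+\eta)^m-1)\delta(g)$ on $K$. Since $m$ does not depend on $\eta$, it suffices to take $\eta$ small. ♠

*Proof of theorem 1.2.* To repeat lemma 4.4 we must know that the new map extends admissibly to $X$. We get this by applying the lemma on $X\times\mathbf C^m$.

Exhaust $X$ by compact holomorphically convex sets $K_k\subset\operatorname{int}K_{k+1}$, with $K_0=\emptyset$, and put $\varepsilon_k=2^{-k-2}$. We construct $g_k\in\mathcal F$ and admissible maps $u_k$ on $X$ such that
$$u_k=g_k,\qquad|g_{k+1}-g_k|\le\varepsilon_k\delta(g_k)\qquad\text{on }K_k.\tag{5}$$
Begin with $g_0=f$ and $u_0=\tilde f$.

Given $g_k$ and $u_k$, take $G$ and $\varphi$ from lemma 4.3 for $K=K_k$ and $L=K_{k+2}$. Let $\Gamma$ be the graph of $\varphi$ over $L$, and let $D\subset\mathbf C^m$ be a closed ball about $0$ containing $\varphi(L)$. Pull $f$ and $Y$ back to $X\times\mathbf C^m$. For these data $G$ belongs to the class $\mathcal F$. The map $(x,t)\mapsto G(x,\varphi(x))$ is admissible on $L\times D$ and equals $G$ on $\Gamma$. Lemma 4.4, applied to $\Gamma\subset L\times D$, gives $G'$ in the same class with
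$$G'\big((L\setminus Y)\times D\big)\subset\Omega,\qquad|G'-G|\le\varepsilon_k\delta(G)\ \text{ on }\Gamma.$$
Put $g_{k+1}=G'(\cdot,0)$. Since $\varphi=0$ on $K_k$, the estimate in (5) holds.

By (3), we have $|G'(\cdot,\varphi)-u_k|\le\frac78\delta(u_k)$ on $L$. Join $u_k$ linearly to $G'(\cdot,\varphi)$, and continue with $G'(\cdot,\lambda\varphi)$ as $\lambda$ decreases from $1$ to $0$. This is a homotopy $v_\tau$, $0\le\tau\le1$, of admissible maps on $L$ from $u_k$ to $g_{k+1}$, and the estimate $v_\tau-f=o(\delta(f))$ is uniform in $\tau$. Choose a continuous $\chi:X\to[0,1]$ which is supported in $\operatorname{int}L$ and equals $1$ on $K_{k+1}$. Set $u_{k+1}(x)=v_{\chi(x)}(x)$ on $L$ and $u_{k+1}=u_k$ elsewhere. This completes the induction.

Since $\sum\varepsilon_k=1/2$, (5) gives
$$\tfrac12\delta(g_j)\le\delta(g_k)\le2\delta(g_j)\quad\text{on }K_j,\qquad k\ge j.$$
The upper bound and (5) show that $g_k$ converges locally uniformly to some $g\in\mathcal F$. The lower bound shows that $g(X\setminus Y)\subset\Omega$. This proves the first assertion.

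It remains to construct $\tilde f$ under either dimension hypothesis. We may assume that $X$ is connected and $\emptyset\ne Y\ne X$. Then $\dim Y\le2s-2$ in both cases. A Stein space of dimension $n$ has the homotopy type of a CW-complex of dimension at most $n$ [Ham]. Hence $H^j(Y;\pi)=H^{j+1}(X;\pi)=0$ for $j\ge2s-1$ and every abelian group $\pi$.

Triangulate $X$ with $f^{-1}(\Sigma)$ as a subcomplex [Łoj]. Let $A$ be a closed regular neighborhood of $Y$ which misses the rest of $f^{-1}(\Sigma)$, and put $X_0=X\setminus\operatorname{int}A$. We must extend $f|_{\partial A}$ to a map $X_0\to\Omega$. Excision and the exact sequence of $(X,Y)$ give
$$H^{j+1}(X_0,\partial A;\pi)=H^{j+1}(X,Y;\pi)=0,\qquad j\ge2s-1.$$
For a simply connected target $Z$, the obstructions to extending a map $\partial A\to Z$ over $X_0$ lie in $H^{j+1}(X_0,\partial A;\pi_j(Z))$ [Whi, V.5]. By general position, $\Omega$ is $(2s-2)$-connected. This settles the case $s\ge2$.

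If $s=1$, then $Y$ is discrete, and we take for $A$ a locally finite union of small disjoint closed balls. When $\dim X\ge2$, the map $f|_{\partial A}$ lifts to the universal covering of $\Omega$, and the same argument applies to the lift. When $\dim X=1$, the connected noncompact surface $X_0$ retracts onto a graph containing $\partial A$. The map extends over this graph because $\Omega$ is connected. ♠
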